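\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bohr}{Bohr}

\title{A short proof of quasipolynomial bounds for the corners theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaber, Liu, Lovett, Ostuni, and Sawhney showed that for every finite abelian group $G$, a corner-free subset of $G\times G$ has density at most $\exp(-c(\log|G|)^{1/600})$. We give a short proof of their theorem, with exponent $1/80$. The density increment iteration and the recursive pseudorandomization are replaced by the maximization of a convex energy, and relative sifting is reduced to one self-bounding inequality. Apart from basic facts about Bohr sets, the only result used without proof is an almost-periodicity theorem of Schoen and Sisask.
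\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Szemer\'edi's theorem \cite{Sze75} finds long arithmetic progressions in dense sets of integers, and its extension by Furstenberg and Katznelson \cite{FK78} finds a dilate of any finite pattern in dense subsets of a grid. The first pattern that is not one-dimensional is the \emph{corner}
\[(x,y),\quad(x+d,y),\quad(x,y+d),\qquad d\ne0.\]
Ajtai and Szemer\'edi \cite{AS74} proved that corner-free subsets of $[N]^2$ have density $o(1)$, and Solymosi \cite{Sol03} derived this from the triangle removal lemma. Both arguments give very slow decay. Shkredov \cite{Shk06} obtained the bound $(\log\log N)^{-c}$, while Behrend's construction \cite{Beh46} gives corner-free sets of density $\exp(-O(\sqrt{\log N}))$.

For three-term progressions, an upper bound of Behrend's shape was proved by Kelley and Meka \cite{KM23}; see \cite{BS23,BS23b,Rag26} for an exposition and improvements. Jaber, Liu, Lovett, Ostuni, and Sawhney \cite{JLLOS} then proved such a bound for corners in every finite abelian group. To our knowledge theirs has remained the only proof. It is long, particularly outside the finite field model. The purpose of this paper is to give a short proof that treats all groups directly.

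\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every finite abelian group $G$, every corner-free set $A\subseteq G\times G$ satisfies
\[|A|\le|G|^2\exp\big(-c(\log|G|)^{1/80}\big).\]
\end{theorem}

The exponent in \cite{JLLOS} is $1/600$ in general and $1/178$ for $G=\mathbb F_2^n$. We have chosen parameters for ease of checking and have not optimized ours. As in \cite{JLLOS}, the theorem follows from a counting statement.

\begin{theorem}\label{thm:count}
Let $G$ be a finite abelian group and let $A\subseteq G\times G$ have density $\alpha>0$. The number of $(x,y,d)\in G^3$ with $(x,y),(x+d,y),(x,y+d)\in A$ is at least $\exp(-O(\log(2/\alpha)^{80}))|G|^3$.
\end{theorem}

The applications in \cite{JLLOS} to nonabelian groups, to Number-on-Forehead communication, and to colorings of $G^3$ use only these two statements, and we do not repeat them.

\subsection{Relation to earlier work}

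The general strategy is that of \cite{JLLOS}. From that paper we take the containers cut out by rows, columns, and diagonals; the decision to keep the diagonals relatively dense and to make only the other two sets algebraically spread, one much more so than the other; and the idea of an asymmetric relative sifting theorem. We also use their device of deleting an edge by H\"older's inequality, which was inspired by the densification of Conlon, Fox, and Zhao \cite{CFZ14}. No result of \cite{JLLOS} is assumed.

Sifting and spectral positivity are due to Kelley and Meka \cite{KM23}, and were adapted to graphs by Kelley, Lovett, and Meka \cite{KLM24}. Kelley and Lyu \cite{KL25} measured spreadness by a power law and converted it into an operator norm bound; Lemma~\ref{lem:operator} is a form of their observation. Theorem~\ref{thm:KM} is the additive part of the Kelley--Meka argument. Versions of it for Bohr sets appear in \cite{BS23,FHHK24,JLLOS}, and we deduce it from the same theorem of Schoen and Sisask \cite{SS16} that is used in \cite{JLLOS}.

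The simplification comes from three changes.
\begin{enumerate}
\item Relative sifting is proved by bounding one moment in terms of itself (Theorem~\ref{thm:sift}). This replaces an induction on the grid size, a truncation argument, and an appeal to ordinary sifting.
\item Pseudorandomization consists of two applications of Lemma~\ref{lem:spread}. This replaces the nested recursive partitions of \cite[Section~6]{JLLOS}. No regularization of the diagonals is needed.
\item The container is chosen once, by maximizing a potential. A single inequality then replaces the various density increments of \cite[Section~7]{JLLOS}, each of which had to be brought back to a common shape.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:overview} sketches the argument and fixes the parameters. Section~\ref{sec:graphs} contains the graph theory and Section~\ref{sec:bohr} the additive input. The container is chosen in Section~\ref{sec:extremal}, and the corners are counted in Section~\ref{sec:count}.

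\section{Overview of the Proof}\label{sec:overview}

The first three subsections are informal and are not used in the proofs. In them $L$ is a large multiple of $\log(2/\alpha)$.

\subsection{Containers and common neighbors}

For $X,Y,Z\subseteq G$, consider the container
\[S(X,Y,Z)=\{(x,y)\in X\times Y:x+y\in Z\}.\]
The points of $A$ in the container define two bipartite graphs. In the first, $x\in X$ is joined to $z\in Z$ when $(x,z-x)$ is such a point. In the second, $y\in Y$ is joined to $z$ when $(z-y,y)$ is such a point. If $(x,y)\in A$, every common neighbor $z$ of $x$ and $y$ gives a corner with $d=z-x-y$, which is trivial only for $z=x+y$.

We will show that, if neither graph is unusually dense on a rectangle, then all but an $\exp(-\Omega(L^2))$ proportion of the pairs $(x,y)$ with typical degrees have many common neighbors. The points of $A$ in our container will occupy a far larger proportion than this, so most of them lie in many corners.

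\subsection{Relative sifting}

The difficulty is that $X$ and $Y$, and hence the two graphs, may have density as small as $\exp(-L^3)$. We can only afford to exclude density increments on much larger subsets of $Z$. What compensates is that the first graph lies inside the graph $\{z-x\in Y\}$. When $Y$ is algebraically spread, this gives a crude bound, losing a factor $O(1/\alpha)$, that is valid even on extremely small rectangles.

In a high moment of the codegrees, the crude bound allows us to delete one edge. Since we have first raised to the power $L$, the loss is only $\alpha^{-1/L}\approx1$. The sharp bound on large rectangles then controls the remainder by a smaller power of the moment we started with.

\subsection{An energy in place of a density increment}

We assign to a container $S$ the energy $|S|(|A\cap S|/|S|)^{2L}$. By convexity, cutting $S$ into pieces cannot lower the total energy. We maximize the energy per point of $X\times Y$, with mild penalties for the sparsity of $X$ and $Y$ and for the complexity of the ambient Bohr set.

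Maximality gives the sharp bound on large rectangles. It also implies that \emph{every} nonempty subset of $X$ retains almost all of the energy per point. We may therefore make $X$ spread just by passing to a Bohr set on which it is densest, and then do the same for $Y$. Finally we restrict $Z$ to a translate of a much smaller Bohr set, and study the two graphs with $x$ and $y$ in translates of a still smaller one.

\subsection{Notation}

We write $\mu_P(X)=|X\cap P|/|P|$ for the density of $X$ on $P$, and $x\sim P$ for a uniformly random element of $P$. Random choices are independent, logarithms are natural, and $t_+=\max(t,0)$. Implied constants are absolute unless a subscript says otherwise.

\textbf{Parameters:} Fix $A\subseteq G\times G$ of density $\alpha>0$. Let $\eps>0$ be a sufficiently small absolute constant. Let $L$ be an integer, sufficiently large in terms of $\eps$, with
\[\alpha\ge e^{-\eps^2L}.\]
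We may take $L=O_\eps(\log(2/\alpha))$. Throughout,
\[k=L^2,\qquad M=e^{L^3},\qquad\omega=e^{-2L^6},\qquad\gamma=e^{-3L^6}.\]

\section{Combinatorial Spreadness and Relative Sifting}\label{sec:graphs}

In this section $\Omega$ is a finite set with a measure $\xi$ of total mass at most $1$, and $Z$ is a finite set with uniform probability measure $\mu$. Norms are taken with respect to these measures. A \emph{kernel} is a function $U:\Omega\times Z\to[0,M]$. We write
\[U_x=U(x,\cdot),\qquad\deg_U(x)=\int U_x\,d\mu,\qquad\ip{g}{h}=\int gh\,d\mu,\qquad U(E,F)=\int_E\int_FU\,d\mu\,d\xi.\]

\begin{definition}[Combinatorial spreadness]\label{def:spread}
Let $\theta\in[\eps,1/100]$. A kernel $U$ is \emph{$\theta$-spread} if, whenever $E\subseteq\Omega$ and $F\subseteq Z$ satisfy $\xi(E)\mu(F)\ge\omega$,
\[\frac{U(E,F)}{\xi(E)\mu(F)}\le\min\big\{e^{\theta}\xi(E)^{-1/(2k)}\mu(F)^{-1/(2L)},\ e^{\theta L}\big\}.\]
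\end{definition}

Spreadness survives increasing $\theta$, deleting rows, and decreasing entries. On rectangles with $\xi(E)\mu(F)<\omega$ we can use $U\le M\le\omega^{-1/(2k)}$. Thus a $\theta$-spread kernel satisfies, for \emph{all} $E$ and $F$,
\begin{align}
U(E,F)&\le e^\theta\xi(E)^{1-1/(2k)}\mu(F)^{1-1/(2L)},\label{eq:sharp}\\
U(E,F)&\le e^{\theta L}\xi(E)\mu(F)+M\omega.\label{eq:crude}
\end{align}
We first restate \eqref{eq:sharp} as a bound for the operator $U^*f(z)=\int U(x,z)f(x)\,d\xi(x)$.

\begin{lemma}\label{lem:operator}
If $U$ is $\theta$-spread and $f\ge0$, then $\|U^*f\|_L\le e^{2\theta}\|f\|_{k/(k-1)}$.
\end{lemma}
\begin{proof}
Let $\nu$ be a measure of mass at most $1$, and suppose that $g\ge0$ satisfies $\int_Eg\,d\nu\le\kappa\,\nu(E)^{1-1/(2p)}$ for all $E$. Taking $E=\{g>\kappa t\}$ gives $\nu(g>\kappa t)\le t^{-2p}$, so
\begin{equation}\label{eq:weak}
\|g\|_p^p\le\kappa^p\Big(1+\int_1^\infty pt^{-p-1}\,dt\Big)=2\kappa^p.
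\end{equation}
By \eqref{eq:sharp}, this applies with $p=k$ to $g_F(x)=\int_FU_x\,d\mu$. H\"older's inequality then gives
\[\int_FU^*f\,d\mu=\int fg_F\,d\xi\le2^{1/k}e^\theta\|f\|_{k/(k-1)}\,\mu(F)^{1-1/(2L)}\]
for all $F$. Apply \eqref{eq:weak} again with $p=L$, and use $2^{1/k+1/L}\le e^\theta$.
\end{proof}

The next statement is our form of relative sifting. Its conclusion does not involve $M$, although the kernel may be supported on a proportion $1/M$ of its domain.

\begin{theorem}[Relative sifting]\label{thm:sift}
If $U$ is $\theta$-spread and all its degrees are at most $1$, then
\[\iint\ip{U_x}{U_{x'}}^k\,d\xi(x)\,d\xi(x')\le e^{4\theta k}.\]
\end{theorem}
\begin{proof}
Define
\[N(x)=\Big(\int\ip{U_x}{U_{x'}}^k\,d\xi(x')\Big)^{1/k},\qquad\phi_x(z)=\int\ip{U_x}{U_{x'}}^{k-1}U(x',z)\,d\xi(x').\]
Then $N(x)^k=\ip{U_x}{\phi_x}$, and Lemma~\ref{lem:operator} gives $\|\phi_x\|_L\le e^{2\theta}N(x)^{k-1}$. Since $\deg_U(x)\le1$, H\"older's inequality gives
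\[I:=\int N^{kL}\,d\xi\le\iint U(x,z)\phi_x(z)^L\,d\mu(z)\,d\xi(x).\]
Expanding the power,
\[\phi_x(z)^L=\int\Big(\prod_{i=1}^L\ip{U_x}{U_{x_i}}^{k-1}\Big)\Big(\prod_{i=1}^LU(x_i,z)\Big)\,d\xi(x_1)\cdots d\xi(x_L).\]
For fixed $x_1,\dots,x_L$, the integrand has the form $f(x)h(z)$ with $0\le f\le M^{(k-1)L}$ and $0\le h\le M^L$, because every codegree is at most $M$. Applying \eqref{eq:crude} to the level sets of $f$ and $h$ and integrating, we obtain
\[I\le e^{\theta L}\int\|\phi_x\|_L^L\,d\xi(x)+M^{kL+1}\omega\le e^{3\theta L}\int N^{(k-1)L}\,d\xi+1\le e^{3\theta L}I^{1-1/k}+1.\]
So either $I\le1$ or $I^{1/k}\le e^{3\theta L}+1\le e^{4\theta L}$. In both cases $\int N^k\,d\xi\le I^{1/L}\le e^{4\theta k}$.
\end{proof}

Spectral positivity turns this upper bound into a lower bound for most codegrees. We will apply the result twice, once to the container and once to $A$.

\begin{theorem}\label{thm:mix}
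Let $U$ and $V$ be $\theta$-spread kernels on $\Omega\times Z$ and $\Omega'\times Z$, with row measures $\xi$ and $\xi'$. The pairs $(x,y)$ with
\[\deg_U(x)\ge e^{-\theta},\qquad\deg_V(y)\ge e^{-\theta},\qquad\ip{U_x}{V_y}<1-50\theta\]
have $(\xi\times\xi')$-measure at most $e^{-\theta k}$.
\end{theorem}
\begin{proof}
Delete all rows of degree less than $e^{-\theta}$, and put $u_x=U_x/\deg_U(x)$ and $v_y=V_y/\deg_V(y)$. Theorem~\ref{thm:sift} applies to the kernel with rows $e^{-\theta}u_x\le U_x$, so $\iint\ip{u_x}{u_{x'}}^k\le e^{6\theta k}$. For $i\ge0$ define
\[p_i(z_1,\dots,z_i)=\int\prod_{j=1}^i(u_x(z_j)-1)\,d\xi(x),\]
and define $p_i'$ in the same way from $v$. As $\ip{u_x}{u_{x'}}=1+\ip{u_x-1}{u_{x'}-1}$, the binomial theorem gives
\[\sum_{i=0}^k\binom ki\|p_i\|_2^2=\iint\ip{u_x}{u_{x'}}^k\,d\xi\,d\xi\le e^{6\theta k}.\]
Fix an even $i\in[6\theta k,8\theta k]$. Since $\binom ki\ge(k/i)^i$, we get $\|p_i\|_2^2\le(8e\theta)^i\le(22\theta)^i$, and likewise for $p_i'$. By Cauchy--Schwarz,
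\[\iint(\ip{u_x}{v_y}-1)^i\,d\xi\,d\xi'=\E_{z_1,\dots,z_i\sim Z}[p_ip_i']\le(22\theta)^i.\]
Hence $\ip{u_x}{v_y}\ge1-44\theta$ outside a set of measure $2^{-i}\le e^{-\theta k}$. Finally, $\ip{U_x}{V_y}\ge e^{-2\theta}\ip{u_x}{v_y}$.
\end{proof}

\section{Bohr Sets and Algebraic Spreadness}\label{sec:bohr}

\subsection{Bohr sets}

For a nonempty set $\Gamma$ of characters of $G$ and $0<\rho\le2$, let
\[\Bohr(\Gamma,\rho)=\{x\in G:|\chi(x)-1|\le\rho\text{ for all }\chi\in\Gamma\}.\]
This set is symmetric and contains $0$. Its \emph{rank} $d=|\Gamma|$ and \emph{radius} $\rho$ are part of the data. It is \emph{regular} if
\[\Big|\frac{|\Bohr(\Gamma,(1+t)\rho)|}{|\Bohr(\Gamma,\rho)|}-1\Big|\le12d|t|\qquad\text{whenever }|t|\le\frac1{12d}.\]
We use two standard facts, the second due to Bourgain \cite{Bou99}; see \cite[Section~4]{SS16}.

\begin{fact}\label{fact:bohr}
We have $|\Bohr(\Gamma,\rho)|\ge(\rho/2\pi)^{|\Gamma|}|G|$, and $\Bohr(\Gamma,\rho')$ is regular for some $\rho'\in[\rho/2,\rho]$.
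\end{fact}

It is convenient to track rank and radius with one counter. We say that $\Bohr(\Gamma',\rho')$ is \emph{within $n$ steps below} $\Bohr(\Gamma,\rho)$ if
\[\Gamma\subseteq\Gamma',\qquad|\Gamma'|\le|\Gamma|+nL^{49},\qquad e^{-nL^{13}}\rho\le\rho'\le\rho.\]
Numbers of steps add along a chain. We regard $G$ as the Bohr set of radius $1$ defined by the trivial character.

Write $B'\prec B$ if $B'\subseteq B$ and $|B+B'+B'|\le(1+\gamma)|B|$. In that case, shifting a translate of $B$ by an element of $B'$ changes the density of any set on it by at most $\gamma$. If $B$ is regular of rank $d\le L^{60}$, then there is a regular $B'\prec B$ within one step below $B$: multiply the radius by a suitable factor in $[\gamma/(48d),\gamma/(24d)]$.

Our one substantial citation is the following special case of a theorem of Schoen and Sisask, which builds on Croot--Sisask almost-periodicity \cite{CS10}. In their notation we take $A=H_2$, $M=H_1$, $L=-D$, and $S=B$, and we have weakened the bounds.

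\begin{theorem}[{\cite[Theorem~5.4]{SS16}}]\label{thm:AP}
For each $\eta\in(0,1)$ there is a constant $C$ with the following property. Let $B=\Bohr(\Gamma,\rho)$ be regular of rank $d$, let $K\ge2$, and let $H_1,H_2,D\subseteq G$ be nonempty sets with
\[|H_1|\le|D|\le K|H_1|\qquad\text{and}\qquad|H_2+B|\le K|H_2|.\]
Then there is a regular $B^*=\Bohr(\Gamma^*,\rho^*)$, with $\Gamma\subseteq\Gamma^*$, $|\Gamma^*|\le d+C(\log K)^4$, and $(dK)^{-C}\rho\le\rho^*\le\rho$, such that
\[\Big|\Pr_{x\sim H_1,\,w\sim H_2,\,t\sim B^*}[x+w+t\in D]-\Pr_{x\sim H_1,\,w\sim H_2}[x+w\in D]\Big|\le\eta.\]
\end{theorem}

\subsection{Algebraic spreadness}

\begin{definition}[Algebraic spreadness]
A set $X\subseteq G$ is \emph{$(\delta,n)$-spread below $B$} if it has density at most $\delta$ on every translate of every regular Bohr set within $n$ steps below $B$.
\end{definition}

A spread set cannot capture more than its share of the sums of two large sets.

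\begin{theorem}\label{thm:KM}
Let $B'\prec B$ be Bohr sets, with $B'$ regular of rank at most $L^{59}$. Let $X$ be $(\delta,3)$-spread below $B'$, where $\delta\ge\gamma$. If $E$ and $F$ are subsets of density at least $\gamma$ of translates of $B$ and $B'$ respectively, then
\[\Pr_{u\sim E,\,v\sim F}[u+v\in X]\le e^\eps\delta.\]
\end{theorem}
\begin{proof}
Suppose not. After translating, we may assume that $E\subseteq B$ and $F\subseteq B'$. Choose regular Bohr sets $B'''\prec B''\prec B'$, each within one step below the previous one, and put
\[\phi(x)=\Pr_{v\sim F}[x+v\in X],\qquad D=\{x\in B+B''+B'':\phi(x)>e^{\eps/2}\delta\}.\]
Let $m=\lceil4\eps^{-1}\log(1/\gamma)\rceil$, sample $y_1,\dots,y_m\sim B'+B''$, and define
\[H_1=\{x\in B+B'':x+y_i\in X\text{ for all }i\},\qquad H_2=\{w\in B'':y_i-w\in F\text{ for all }i\}.\]
A given pair $(x,w)\in(B+B'')\times B''$ lies in $H_1\times H_2$ with probability $(\lambda\phi(x+w))^m$, where $\lambda=|F|/|B'+B''|\ge\gamma/2$.

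Let $\sigma$ be the density of $H_1\times H_2$ in $(B+B'')\times B''$. Let $\sigma'$ be the density of its subset on which $x+w\notin D$. For each $w$ the points $x+w$ cover $E$, and $\phi$ has mean more than $e^\eps\delta$ on $E$. Jensen's inequality and the definition of $D$ therefore give
\[\E[\sigma]\ge\frac\gamma2(e^\eps\lambda\delta)^m,\qquad\E[\sigma']\le(e^{\eps/2}\lambda\delta)^m.\]
As $e^{\eps m/2}\ge\gamma^{-2}$, some outcome has $\sigma-10\sigma'/\eps\ge(\lambda\delta)^m\ge\gamma^{3m}$. For this outcome $\sigma\ge\gamma^{3m}$ and
\begin{equation}\label{eq:sifted}
\Pr_{x\sim H_1,\,w\sim H_2}[x+w\in D]\ge1-\eps/10.
\end{equation}
In particular $|D|\ge|H_1|/2$. Keep only the $\lceil|H_1|/2\rceil$ elements of $H_1$ that contribute most to \eqref{eq:sifted}. Then \eqref{eq:sifted} still holds, and with $K=4\gamma^{-3m}=\exp(O_\eps(L^{12}))$ we have
\[|H_1|\le|D|\le2|B|\le K|H_1|,\qquad|H_2+B'''|\le2|B''|\le K|H_2|.\]
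Theorem~\ref{thm:AP}, applied to $B'''$ with $\eta=\eps/10$, gives a regular $B^*$ within one step below $B'''$ such that
\[\E_{x\sim H_1,\,w\sim H_2,\,t\sim B^*}\phi(x+w+t)\ge(1-\eps/5)e^{\eps/2}\delta>\delta.\]
The left side is an average of densities of $X$ on translates of $B^*$, which contradicts spreadness.
\end{proof}

\section{Pseudorandomization by an Extremal Choice}\label{sec:extremal}

Recall that $S(X,Y,Z)=\{(x,y)\in X\times Y:x+y\in Z\}$.

\begin{definition}[Energy]
The \emph{energy} of a set $S\subseteq G\times G$ is
\[\Phi(S)=|S|\,\mu_S(A)^{2L}=\frac{|A\cap S|^{2L}}{|S|^{2L-1}},\qquad\Phi(\emptyset)=0.\]
We abbreviate $\Phi(S(X,Y,Z))$ to $\Phi(X,Y,Z)$. For nonempty $X,Y$ and a Bohr set $B$, we put
\[J(X,Y,Z)=\frac{\Phi(X,Y,Z)}{|X||Y|}\in[0,1],\qquad\delta_B(X)=\frac{|X|}{|X+B|}\in(0,1].\]
\end{definition}

By Jensen's inequality, energy is subadditive:
\begin{equation}\label{eq:subadd}
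\text{if }\one_S=\sum_i\lambda_i\one_{S_i}\text{ with }\lambda_i\ge0,\text{ then }\Phi(S)\le\sum_i\lambda_i\Phi(S_i).
\end{equation}
The following lemma makes one side of a container spread and leaves the other two sets unchanged. By symmetry, it also holds with the roles of the two coordinates exchanged.

\begin{lemma}\label{lem:spread}
Let $h\ge1$, and suppose that $J(X,Y,Z)\delta_B(X)^{1/L}\ge e^{-3\eps^2k}$. Then there are a regular Bohr set $B'$ within $hL^3$ steps below $B$, a translate $P$ of $B'$, and a nonempty set $X'\subseteq X\cap P$ such that $X'$ is $(e^\eps\mu_P(X'),h)$-spread below $B'$ and
\[J(X',Y,Z)\mu_P(X')^{1/L}\ge(1-1/L)J(X,Y,Z)\delta_B(X)^{1/L}.\]
\end{lemma}
\begin{proof}
We suppress $Y$ and $Z$ from the notation. Choose a nonempty $X_1\subseteq X$ maximizing $\Phi(X_1)/|X_1|^{1-1/L}$, and put $\delta=|X_1|/|X+B|$. Then
\begin{equation}\label{eq:x1}
J(X_1)\delta^{1/L}\ge J(X)\delta_B(X)^{1/L},
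\end{equation}
and in particular $\delta\ge e^{-3\eps^2L^3}$. If $X'\subseteq X_1$ has size $t|X_1|>0$, then \eqref{eq:subadd} and maximality give
\[\Phi(X')\ge\Phi(X_1)-\Phi(X_1\setminus X')\ge\big(1-(1-t)^{1-1/L}\big)\Phi(X_1)\ge(1-1/L)\,t\,\Phi(X_1).\]
Thus
\begin{equation}\label{eq:every}
J(X')\ge(1-1/L)J(X_1)\qquad\text{for every nonempty }X'\subseteq X_1.
\end{equation}

Take a regular Bohr set within one step below $B$. The densities of $X_1$ on its translates sum to $|X_1|$, and they vanish unless the center lies in $X+B$. So one of them is at least $\delta$. Start from this translate. As long as possible, move to a translate of a regular Bohr set, within $h$ steps below the current one, on which the density of $X_1$ is larger by a factor exceeding $e^\eps$.

There are at most $3\eps L^3$ moves, so the total number of steps is at most $hL^3$. Let $P$ be the last translate and $X'=X_1\cap P$. Then $X'$ is spread as required and $\mu_P(X')\ge\delta$. Now combine \eqref{eq:x1} and \eqref{eq:every}.
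\end{proof}

We can now choose the container. Item (3) below says that no other container is appreciably better.

\begin{theorem}\label{thm:container}
There are regular Bohr sets $B_4\prec B_3\prec B_2\prec B_1\prec B_0$ within $L^9$ steps below $G$, translates $P$ of $B_0$ and $Q$ of $B_1$, and sets $X\subseteq P$, $Y\subseteq Q$, $Z_0\subseteq G$ such that the following hold with $\delta_X=\mu_P(X)$, $\delta_Y=\mu_Q(Y)$, and $J=J(X,Y,Z_0)$.
\begin{enumerate}
\item $J(\delta_X\delta_Y)^{1/L}\ge\alpha^{2L}/2$.
\item For $i=1,2,3$, the set $X$ is $(e^\eps\delta_X,3)$-spread below $B_i$, and $Y$ is $(e^\eps\delta_Y,3)$-spread below $B_i$.
\item For all $X',Y',Z'\subseteq G$,
\[\Phi(X',Y',Z')\le2J\,(|X'||Y'|)^{1-1/L}\big(\delta_X\delta_Y|X'+B_4||Y'+B_4|\big)^{1/L}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Maximize
\begin{equation}\label{eq:potential}
e^{-n/L^7}J(X_0,Y_0,Z_0)\big(\delta_B(X_0)\delta_B(Y_0)\big)^{1/L}
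\end{equation}
over nonempty $X_0,Y_0,Z_0\subseteq G$, integers $n\ge0$, and Bohr sets $B$ within $n$ steps below $G$. For each $n$ this expression takes finitely many values, all at most $e^{-n/L^7}$. It equals $\alpha^{2L}$ when $n=0$ and all four sets are $G$. So the maximum is attained, and a maximizer satisfies $n\le2\eps^2L^9$ and
\[\Psi:=J(X_0,Y_0,Z_0)\big(\delta_B(X_0)\delta_B(Y_0)\big)^{1/L}\ge\alpha^{2L}\ge e^{-2\eps^2k}.\]

Apply Lemma~\ref{lem:spread} to $X_0$ with $h=20L^3$. This gives $B_0$, $P$, and $X$ with
\[J(X,Y_0,Z_0)\big(\delta_X\delta_B(Y_0)\big)^{1/L}\ge(1-1/L)\Psi.\]
Choose $B'\prec B_0$ within one step below $B_0$, and note that $\delta_{B'}(Y_0)\ge\delta_B(Y_0)$. Apply the lemma to $Y_0$ and $B'$ with $h=10$. This gives $B_1\subseteq B'$, $Q$, and $Y$ with
\begin{equation}\label{eq:nearmax}
J(\delta_X\delta_Y)^{1/L}\ge(1-1/L)^2\Psi,
\end{equation}
which implies (1). Choose regular $B_4\prec B_3\prec B_2\prec B_1$, each within one step below the previous one.

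Any Bohr set within three steps below $B_1$, $B_2$, or $B_3$ is within $10$ steps below $B_1$, and hence within $20L^3$ steps below $B_0$. This proves (2).

Finally, $B_4$ is within $21L^6$ steps below $B$, and $n+21L^6\le L^9$. For nonempty $X',Y',Z'$, the maximality of \eqref{eq:potential} together with \eqref{eq:nearmax} gives
\[J(X',Y',Z')\big(\delta_{B_4}(X')\delta_{B_4}(Y')\big)^{1/L}\le e^{21/L}\Psi\le2J(\delta_X\delta_Y)^{1/L}.\]
This rearranges to (3), which is trivial if one of the sets is empty.
\end{proof}

\section{Counting Corners}\label{sec:count}

Fix the objects of Theorem~\ref{thm:container}, and put
\[\tau_X=e^{2\eps}\delta_X,\qquad\tau_Y=e^{2\eps}\delta_Y,\qquad\tau=\tau_X\tau_Y.\]
By item (1), we have $J\ge\alpha^{2L}/2$ and $\delta_X,\delta_Y\ge e^{-3\eps^2L^3}$. Item (2) and Theorem~\ref{thm:KM} give the following two properties of $X$. They also hold for $Y$, with $\tau_Y$ in place of $\tau_X$.
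\begin{itemize}
\item[(P1)] For $i=1,2,3$, every translate of $B_i+B_{i+1}$, and so every translate of $B_i$, contains at most $(e^\eps\delta_X+\gamma)|B_i|\le\tau_X|B_i|$ elements of $X$.
\item[(P2)] Let $1\le i<j\le3$, and let $E,F$ be subsets of density at least $\gamma$ of translates of $B_i,B_j$. Then at most $\tau_X|E||F|$ pairs in $E\times F$ have their sum in $X$. As Bohr sets are symmetric, the same holds for differences.
\end{itemize}

A \emph{window} is a translate $W$ of $B_3$. We give $X\cap W$ the measure $\xi(E)=|E|/(\tau_X|W|)$, and $Y\cap W$ the analogous measure with $\tau_Y$. Both have mass at most $1$, by (P1). We pass from windows to an arbitrary set $R\subseteq G$ by the identity
\begin{equation}\label{eq:cover}
\one_R=\frac1{|B_3|}\sum_{w\in R+B_3}\one_{R\cap(w+B_3)}.
\end{equation}

\subsection{Localizing the diagonals}

We begin with a local form of maximality.

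\begin{lemma}\label{lem:local}
Let $W$ be a window and $T$ a translate of $B_2$. For $E\subseteq X\cap W$ and $F\subseteq T$,
\[\Phi(E,Y,F)\le4J\tau|W||T|\,\xi(E)^{1-1/L}.\]
The same bound holds for $\Phi(X,E,F)$ when $E\subseteq Y\cap W$.
\end{lemma}
\begin{proof}
We have $S(E,Y,F)=S(E,Y',F)$ with $Y'=Y\cap(T-W)$. Here $|Y'|\le\tau_Y|T|$ by (P1), while $|Y'+B_4|\le2|T|$ and $|E+B_4|\le2|W|$. Substitute these bounds into Theorem~\ref{thm:container}(3). The second statement is symmetric.
\end{proof}

Next we find a translate of $B_2$ that carries its share of the energy and for which $X$ has nearly full density on the relevant range.

\begin{lemma}\label{lem:T}
There is a translate $T=c+B_2$ such that
\[\Phi(X,Y,Z_0\cap T)\ge\tfrac12J\tau|Q||T|\qquad\text{and}\qquad\mu_{c-Q}(X)\ge(1-100\eps)\tau_X.\]
\end{lemma}
\begin{proof}
Sample $c\sim P+Q+B_2$, a set of size at most $(1+\gamma)|P|$, and put
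\[g(c)=\frac{\Phi(X,Y,Z_0\cap(c+B_2))}{J\tau|Q||B_2|}.\]
Each point of $S(X,Y,Z_0)$ lies in exactly $|B_2|$ of the sets $S(X,Y,Z_0\cap(c+B_2))$. So \eqref{eq:subadd} gives $\E[g]\ge e^{-4\eps}/(1+\gamma)\ge9/10$.

For an upper bound, split $Y$ into windows by \eqref{eq:cover}, noting that $|Y+B_3|\le2|Q|$. Then \eqref{eq:subadd} and Lemma~\ref{lem:local} give $g(c)\le8$ for every $c$. Hence $g(c)\ge1/2$ with probability at least $1/20$.

The quantity $1-\mu_{c-Q}(X)/\tau_X$ is nonnegative by (P1). Its mean is at most $3\eps$, because $\sum_c\mu_{c-Q}(X)=|X|$. It therefore exceeds $100\eps$ with probability at most $3/100<1/20$, and some $c$ has both properties.
\end{proof}

Fix this $T$, and define
\[Z=Z_0\cap T,\qquad\zeta=\frac{|Z|}{|T|},\qquad S=S(X,Y,Z),\qquad\beta=\frac{|A\cap S|}{\tau|Q||Z|}.\]

\subsection{The size of the container}

Our first use of Theorem~\ref{thm:mix} shows that $|S|$ is close to $\tau|Q||Z|$. This lets us express the energy in terms of $\beta$.

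\begin{lemma}\label{lem:size}
We have $\zeta\ge J/2$ and $(J/\zeta)^{1/(2L)}\le e^{O(\eps)}\beta$. Consequently $\beta\ge\alpha/2$ and $\beta\zeta\ge e^{-3\eps^2k}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:T} gives $\frac12J\tau|Q||T|\le\Phi(S)\le|S|$. The trivial bound $|S|\le|Y||Z|$ shows that $\zeta\ge J\tau_X/2\ge\gamma$. So (P2) applies to $Y$ and $Z$ and gives $|S|\le\tau_X|Y||Z|\le\tau|Q||Z|$. It follows that $\zeta\ge J/2\ge e^{-3\eps^2k}$.

For the lower bound on $|S|$, consider the kernels
\[U'(t,y)=\frac{\one_X(t-y)}{\tau_X}\ \text{ on }T\times Q,\qquad V'(w,y)=\frac{\one_Y(y+w)}{\tau_Y}\ \text{ on }B_3\times Q,\]
with uniform measures. Both are bounded by $M$. By (P2), their averages on rectangles of measure at least $\omega$ are at most $1$, so both are $200\eps$-spread. Their degrees satisfy
\[\deg_{U'}(t)\ge\frac{\mu_{c-Q}(X)-\gamma}{\tau_X}\ge e^{-200\eps},\qquad\deg_{V'}(w)\ge\frac{\delta_Y-\gamma}{\tau_Y}\ge e^{-200\eps}.\]

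Let $r(z)$ be the number of pairs in $X\times Y$ with sum $z$. Then $r(t+w)\ge\tau|Q|\ip{U'_t}{V'_w}$. By Theorem~\ref{thm:mix} and $B_3\prec B_2$, the proportion of $z\in T$ with $r(z)<(1-10^4\eps)\tau|Q|$ is at most $e^{-200\eps k}+\gamma\le\eps\zeta$. Hence
\[|S|=\sum_{z\in Z}r(z)\ge(1-O(\eps))\tau|Q||Z|.\]
Therefore
\[\tfrac12J\tau|Q||T|\le\frac{|A\cap S|^{2L}}{|S|^{2L-1}}\le e^{O(\eps L)}\beta^{2L}\tau|Q||Z|,\]
which is the second assertion. The last two follow from $J\ge\alpha^{2L}/2$ and $J/2\le\zeta\le1$.
\end{proof}

\subsection{Spreadness and degrees of the two graphs}

For $x\in X$, $y\in Y$, and $z\in Z$, define
\[U(x,z)=\frac{\one_{A\cap S}(x,z-x)}{\beta\tau_Y},\qquad V(y,z)=\frac{\one_{A\cap S}(z-y,y)}{\beta\tau_X}.\]
Both functions are bounded by $M$. Degrees and codegrees now refer to the uniform measure $\mu$ on $Z$.

\begin{lemma}\label{lem:kernels}
For every window $W$, the restrictions of $U$ to $(X\cap W)\times Z$ and of $V$ to $(Y\cap W)\times Z$ are $O(\eps)$-spread.
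\end{lemma}
\begin{proof}
We treat $U$; the proof for $V$ is symmetric. Let $E\subseteq X\cap W$ and $F\subseteq Z$ satisfy $\xi(E)\mu(F)\ge\omega$. The average of $U$ on $E\times F$ is
\[u=\frac{|A\cap S(E,Y,F)|}{\beta\tau_Y|E||F|}.\]
We have $\mu_W(E)\ge\omega\tau_X\ge\gamma$ and $\mu_T(F)\ge\omega\zeta\ge\gamma$, so (P2) gives $|S(E,Y,F)|\le\tau_Y|E||F|$. This has two consequences. First, $u\le1/\beta\le e^{\eps L}$. Second,
\[\Phi(E,Y,F)\ge(u\beta)^{2L}\tau_Y|E||F|=(u\beta)^{2L}\,\tau|W||T|\,\zeta\,\xi(E)\mu(F).\]
Comparing this with Lemma~\ref{lem:local} and using Lemma~\ref{lem:size}, we get
\[u\le\beta^{-1}\Big(\frac{4J}{\zeta}\Big)^{1/(2L)}\xi(E)^{-1/(2L^2)}\mu(F)^{-1/(2L)}\le e^{O(\eps)}\xi(E)^{-1/(2k)}\mu(F)^{-1/(2L)}.\qedhere\]
\end{proof}

Call $x\in X$ \emph{light} if $\deg_U(x)<e^{-1/100}$, and define light $y\in Y$ in the same way using $V$.

\begin{lemma}\label{lem:degrees}
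The proportion of points of $A\cap S$ with a light coordinate is $O(\eps)$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:sharp} on a window $W$, with $F=Z$ and $E=\{x\in X\cap W:\deg_U(x)>1\}$. Since $t^{1-1/(2k)}\le t+1/(2k)$, we obtain
\begin{equation}\label{eq:excess}
\frac1{\tau_X|W|}\sum_{x\in X\cap W}(\deg_U(x)-1)_+\le e^{O(\eps)}\xi(E)^{1-1/(2k)}-\xi(E)=O(\eps).
\end{equation}
The degrees vanish outside $R=X\cap(T-Q)$, and they sum to $\tau_X|Q|$ by the definition of $\beta$. Also $|R|\le\tau_X|Q|$ by (P1), and $|R+B_3|\le2|Q|$. So the degrees have mean at least $1$ on $R$, and \eqref{eq:cover} and \eqref{eq:excess} give
\[\sum_{x\in R}(1-\deg_U(x))_+\le\sum_{x\in R}(\deg_U(x)-1)_+=O(\eps)\tau_X|Q|.\]
Thus $R$ contains $O(\eps)\tau_X|Q|$ light elements. Each is the first coordinate of a proportion $\deg_U(x)/(\tau_X|Q|)\le1/(\tau_X|Q|)$ of $A\cap S$. The same argument applies to the second coordinate, with $R=Y$ and $\tau_Y$ in place of $\tau_X$.
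\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Call $(x,y)\in S$ \emph{exceptional} if neither coordinate is light and $\ip{U_x}{V_y}<1/2$. By Lemma~\ref{lem:kernels} and Theorem~\ref{thm:mix} with $\theta=1/100$, each box $(w+B_3)\times(w'+B_3)$ contains at most $e^{-k/100}\tau|B_3|^2$ exceptional pairs.

Every pair lies in the box of exactly $|B_3|^2$ centers $(w,w')$. If a box meets $S$, then $w'\in Q+B_3$ and $w+w'\in T+B_3+B_3$, which leaves at most $4|Q||T|$ centers. So the number of exceptional pairs is at most
\[4e^{-k/100}\tau|Q||T|=\frac{4e^{-k/100}}{\beta\zeta}|A\cap S|\le\frac14|A\cap S|,\]
by Lemma~\ref{lem:size}. Together with Lemma~\ref{lem:degrees}, this shows that at least half of the points $(x,y)\in A\cap S$ satisfy $\ip{U_x}{V_y}\ge1/2$.

For each such point there are at least $\frac12\beta^2\tau|Z|$ elements $z$ with $(x,z-x),(z-y,y)\in A$. Setting $d=z-x-y$, these two points are $(x,y+d)$ and $(x+d,y)$. The number of triples $(x,y,d)$ counted by the theorem is therefore at least
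\[\tfrac12|A\cap S|\cdot\tfrac12\beta^2\tau|Z|=\tfrac14\beta^3\tau^2\zeta^2|Q||T|^2\ge e^{-O(L^3)}|B_1||B_2|^2.\]
As $B_1$ and $B_2$ are within $L^9$ steps below $G$, they have rank at most $1+L^{58}$ and radius at least $e^{-L^{22}}$. By Fact~\ref{fact:bohr}, each has size at least $e^{-O(L^{80})}|G|$. Since $\eps$ is an absolute constant, $L=O(\log(2/\alpha))$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be corner-free of density $\alpha>0$. Only triples with $d=0$ are counted in Theorem~\ref{thm:count}, and there are at most $|G|^2$ of them. Hence $\log|G|=O(\log(2/\alpha)^{80})$, that is,
\[\alpha\le2\exp\big(-c'(\log|G|)^{1/80}\big)\]
for an absolute $c'>0$. This gives the theorem once $|G|$ exceeds an absolute constant. For smaller nontrivial groups we have $\alpha\le1-|G|^{-2}$, so it suffices to decrease $c$. For the trivial group there is nothing to prove.
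\end{proof}

\end{document}
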